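# Area-preserving curvature flow with arbitrary anisotropy: convergence, eventual convexity and weak–strong uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every convex surface tension and mobility in the plane, every area-preserving flat flow converges exponentially in Hausdorff distance to a union of equal Wulff shapes. If these do not touch, the flow eventually consists of convex bodies that solve the equation strongly. The same holds when they touch, provided the Wulff shape is a polygon with at least five sides, is $C^1$, or is centrally symmetric and not a parallelogram. For the natural mobility we also prove weak–strong uniqueness for every anisotropy in every dimension.

## 1. Introduction

An *anisotropy* on $\mathbb R^n$ is a convex, positively 1-homogeneous function that is positive away from $0$. No symmetry, smoothness or ellipticity is assumed. Fix two anisotropies, the surface tension $\phi$ and the mobility $\psi$. Let $W$ and $K$ be the convex bodies with support functions $\phi$ and $\psi$, and let $\psi^\circ$ be the gauge of $K$. Write $P$ for the Euclidean perimeter, and set
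$$P_\phi(E)=\int_{\partial^*E}\phi(\nu)\,d\mathcal H^{n-1},\qquad d_F(x)=\inf_{y\in F}\psi^\circ(x-y)-\inf_{y\notin F}\psi^\circ(y-x).$$
Sets of finite perimeter are identified with their points of density one.

We study the volume-preserving flow with normal velocity $\psi(\nu)(\lambda(t)-\kappa)$, where $\kappa$ is the $\phi$-curvature. Let $E_0$ be a bounded set of finite perimeter with $m=|E_0|>0$. Following [ATW, LS, MSS], a *discrete flow* with time step $\tau$ is a sequence
$$E_k\in\operatorname{argmin}\Big\{P_\phi(E)+\frac1\tau\int_E d_{E_{k-1}}+\tau^{-1/2}\big||E|-m\big|\Big\}.\tag{1.1}$$
A *flat flow* $E(t)$ is an $L^1$ limit of $E_{\lfloor t/\tau\rfloor}$, for every $t$, along a sequence $\tau\to0$.

### Previous results

**Convergence in the plane.** Julin, Morini, Ponsiglione and Spadaro [JMPS] proved exponential convergence to a union of equal discs in the Euclidean case. Kim and Kwon [KK] extended this to uniformly elliptic $C^{2,1}$ norms. Kim [K, Theorem 1.2] treated $\psi=\phi$ when $W$ is a polygon with obtuse angles, his condition (A1). He proved exponential $L^1$ convergence. He obtained Hausdorff convergence and eventual regularity under the *non-bubbling assumption* that the limiting Wulff shapes do not touch.

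**Eventual regularity.** Arya, Jeon and Julin [AJJ] proved eventual smoothness in the Euclidean case for $n=2,3$, also assuming non-bubbling. Touching limits do occur [FJM]. In [K], eventual regularity is listed as open for smooth elliptic $\phi$ and is expected to fail for general mobilities.

**Consistency with strong solutions.** This is known in the Euclidean case [JN] (see also [La]), and for smooth planar anisotropies with a modified scheme [KLP]. Convex crystalline flows are studied in [BCCN]. Under (A1), [K, Theorem 1.1] proves consistency with the planar crystalline ODE flow, assuming that inflection-type edges vanish at distinct times.

### New results

**Theorem A.** *Let $n=2$, let $\phi,\psi$ be arbitrary anisotropies, and let $E(t)$ be a flat flow. There are Wulff shapes $W_j=x_j+rW$, $1\le j\le N$, with disjoint interiors and total area $m$, such that, with $E_\infty=\bigcup W_j$ and $\Sigma=\bigcup\partial W_j$,*
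$$|E(t)\Delta E_\infty|+\sup_{E(t)\Delta E_\infty}\operatorname{dist}(\cdot,\Sigma)+d_H(E(t),E_\infty)\le Ce^{-ct}.$$

For a planar convex body $V$ with support function $h_V$, let $\mu_V=h_V+h_V''$ be its length measure on $S^1$.

**Theorem B.** *In Theorem A, assume at least one of the following:*

- *(a) the $W_j$ do not touch;*
- *(b) $W$ is a polygon with at least five sides;*
- *(c) $\partial W$ is $C^1$;*
- *(d) $W$ is centrally symmetric and is not a parallelogram.*

*Then for all large $t$, $E(t)$ is, up to a null set, a union of $N$ convex bodies $E^j(t)$ with disjoint interiors. Their support functions $h_j$ are Lipschitz in $t$, and*
$$\mu_W=\kappa_j\,\mu_{E^j(t)},\qquad \|\kappa_j-1/r\|_\infty+\|h_j-h_{W_j}\|_\infty\le Ce^{-ct}.$$
*Moreover, $dt\otimes\mu_W$-almost everywhere,*
$$\partial_th_j=\psi\,(\lambda(t)-\kappa_j),\qquad \lambda(t)=\frac{N P_\psi(W)}{\sum_jP_\psi(E^j(t))}.\tag{1.2}$$

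If $W$ is a polygon, each $E^j(t)$ is a polygon with the same normals, and (1.2) is the crystalline ODE system. Since (A1) implies (b), this removes the non-bubbling assumption from [K, Theorem 1.2] and allows every mobility.

If $\phi$ is smooth and elliptic and $\psi$ is smooth, (1.2) is a concave uniformly parabolic equation, so the usual regularity theory makes the solution smooth. To my knowledge, the touching case is new even for the Euclidean perimeter.

In the touching case we do not claim that the $E^j(t)$ are at positive distance from each other. If none of (a)–(d) holds, as for touching squares, we prove only Theorem A.

For the last result let $\psi=\phi$ and $n\ge2$. We use the usual type of strong solution (compare [CN]). A family of bounded open sets $F(t)$ of volume $m$, $0\le t\le T$, is a *regular solution* if $d(t,x)=d_{F(t)}(x)$ is Lipschitz and there are $\rho,M>0$ such that the following hold on $U(t)=\{|d(t,\cdot)|<\rho\}$.

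- **(R1)** Each point of $U(t)$ lies on a segment $\{y+sp:|s|<\rho\}$, with $p\in\partial W$, along which $d(t,y+sp)=s$.
- **(R2)** For a.e. $t$ there are $\lambda(t)\in\mathbb R$ and a field $Z:U(t)\to W$ with $|\operatorname{div}Z|\le M$ in distributions, such that almost everywhere
$$Z\cdot\nabla d=\phi(\nabla d),\qquad |\partial_td-\operatorname{div}Z+\lambda(t)|\le M|d|.$$

**Theorem C.** *Let $\psi=\phi$ be any anisotropy on $\mathbb R^n$, and let $F(t)$ be a regular solution. For small $\tau$, every discrete flow starting from $F(0)$ satisfies*
$$\{d(t,\cdot)<-C\sqrt\tau\}\subset E_{\lfloor t/\tau\rfloor}\subset\{d(t,\cdot)\le C\sqrt\tau\},\qquad 0\le t\le T.$$
*In particular, every flat flow from $F(0)$ equals $F(t)$ on $[0,T]$.*

The ODE flows of [K] are regular solutions even when several edges vanish at once (see Section 8). Thus Theorem C removes the genericity assumption, (A1), and the restriction to the plane from [K, Theorem 1.1].

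**Sources of the methods.** Deducing convergence from a quantitative Alexandrov inequality is the strategy of [JMPS]. Section 5 is a discrete, set-theoretic version of Tso's quotient trick [T]. The exceptional role of triangles and quadrilaterals goes back to [ANP], and Lemma 6.2 is related to the junction argument in [K]. The choice of a starting time in (5.1) is similar to one in [AJJ]. Section 8 doubles the time variable in the manner of Crandall and Liggett [CL].

## 2. The scheme

Constants $C,c>0$ never depend on $\tau$, $k$ or $t$, and $\tau$ is always small. Fix $L$ with $|\nu|/L\le\phi(\nu),\psi(\nu)\le L|\nu|$.

The definition of the signed distance gives the following rule for $C^1$ domains. If $\alpha>0$, $s,s'\ge0$ and $v\in K$, then
$$\alpha\bar F+y+sK\subset\bar F'\quad\Longrightarrow\quad d_{F'}(\alpha x+y+s'v)\le\alpha d_F(x)-s+s'.\tag{2.1}$$

**Lemma 2.1 (standard estimates).** *Let $F\subset\mathbb R^n$ be a nonempty bounded set of finite perimeter, let $|f|\le1$, and let $E$ minimize*
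$$P_\phi(E)+\int_E(d_F/\tau+f)+\tau^{-1/2}\big||E|-m\big|.\tag{2.2}$$
*Put $\mathcal D=\int_{E\Delta F}|d_F|$ and $H=\sup_{(E\Delta F)\cup\partial E}|d_F|$. With constants depending only on $n$ and $L$:*

1. *$H\le C\sqrt\tau$.*
2. *For $x\in\partial E$ and $\rho\le c\sqrt\tau$, both $E$ and its complement occupy volume at least $c\rho^n$ in $B_\rho(x)$, and $c\rho^{n-1}\le P(E;B_\rho(x))\le C\rho^{n-1}$.*
3. *$H^{n+1}+\int_{\partial E}d_F^2\le C\mathcal D$.*
4. *If $F$ also satisfies (2), then $|E\Delta F|\le C(\ell P(F)+\mathcal D/\ell)$ for $0<\ell\le c\sqrt\tau$.*

See [MSS, §3], [KK, Appendix B] and [K, §4.2]. The proofs use only that $P_\phi$ and $|d_F|$ are comparable to their Euclidean counterparts; the term $\int_Ef$ is absorbed in the same way as the volume penalty. The bound on $H^{n+1}$ follows by applying (2) in a ball of radius $cH$ on which $|d_F|\ge H/2$.

From now until Section 8, $n=2$.

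### Reduction to smooth sets

Fix $\tau$ and a discrete flow $(\hat E_k)$. Let $f_k$ be $\tau^3$ times the Euclidean signed distance to $\hat E_k$, the distance being truncated at $\pm1$. Since $|\partial\hat E_k|=0$, the set $\hat E_k$ is the *unique* minimizer of (2.2) with $F=\hat E_{k-1}$ and $f=f_k$.

Let $\tilde\phi\to\phi$ through smooth uniformly elliptic anisotropies. Starting from $E_0$, let $E_k$ minimize (2.2) with data $\tilde\phi,E_{k-1},f_k$. Suppose that $d_{E_{k-1}}\to d_{\hat E_{k-1}}$ uniformly. Compactness, lower semicontinuity and uniqueness give $E_k\to\hat E_k$ in $L^1$. The density estimates then give $d_{E_k}\to d_{\hat E_k}$ uniformly. By induction, this holds for every $k$.

For each $\tau$, choose $\tilde\phi$ within $\tau^3$ of $\phi$ on $S^1$, and so close that $|E_k\Delta\hat E_k|\le\tau$ for $k\le\tau^{-2}$. The given flat flow is then also the limit of the sets $E_k$, and we work with these.

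Curvatures, and the Wulff shapes used as barriers for $E_k$, always refer to $\tilde\phi$ and its Wulff shape $\tilde W$. We drop the tilde unless the distinction matters. No constant will depend on the smoothness of $\tilde\phi$.

Planar almost-minimizers of a smooth elliptic perimeter have $C^1$ boundary [Bo, ANP]. The Euler–Lagrange equation then shows that $\partial E_k$ is $C^2$, with
$$\kappa_k=\lambda_k-g_k-f_k\quad\text{on }\partial E_k,\qquad g_k:=d_{E_{k-1}}/\tau.\tag{2.3}$$
Here $|\lambda_k|\le\tau^{-1/2}$, and $\lambda_k=\tau^{-1/2}\operatorname{sgn}(m-|E_k|)$ if $|E_k|\ne m$. Both $f_k$ and its Lipschitz constant are $O(\tau^3)$. We write $\|\cdot\|$ for the supremum norm on $\partial E_k$.

Put
$$\mathcal E_k=P_\phi(E_k)+\tau^{-1/2}\big||E_k|-m\big|,\qquad D_k=\frac{\mathcal E_{k-1}-\mathcal E_k}{\tau}+\tau.$$
Let $\mathcal D_k,H_k$ be the quantities of Lemma 2.1 at step $k$. Comparing $E_k$ with $E_{k-1}$ gives $D_k\ge\mathcal D_k/\tau^2+\tau/2$. In particular, $\mathcal E_k$ and $\sum_k\tau D_k$ are bounded for $k\le\tau^{-2}$. For $k\ge2$, Lemma 2.1 with $\ell=c\sqrt{\mathcal D_k}$ gives
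$$\int_{\partial E_k}g_k^2+\tau^{-2}H_k^3+\tau^{-2}|E_k\Delta E_{k-1}|^2\le CD_k.\tag{2.4}$$

**Lemma 2.2 (barriers).** *Let $G\subset B_C$ be a $C^2$ domain that is star-shaped about every point of $B_c$ and has $\phi$-curvature at most $Q$, where $Q\ge1$. Suppose $x+\rho G\subset E_{k-1}$ and $C\sqrt\tau\le\rho\le C$. Then $x+\rho'G\subset E_k$ whenever*
$$0<\rho'<\rho-C\tau(Q/\rho+|\lambda_k|).$$
*The same holds, with $Q=1$, for shapes $x-\rho W$ contained in the complements.*

*Proof.* Let $\rho'$ be maximal with $x+\rho'G\subset\bar E_k$. By Lemma 2.1(1), $\rho'\ge\rho/2$. If $\rho'<\rho$, then at a contact point $\kappa_k\le Q/\rho'$ and $d_{E_{k-1}}\le-c(\rho-\rho')$. By (2.3),
$$c(\rho-\rho')/\tau\le Q/\rho'-\lambda_k+C\tau^3.\tag{2.5}$$
The exterior case is symmetric. ∎

## 3. An Alexandrov inequality independent of the anisotropy

Parametrize the boundary curves $\gamma$ of a bounded $C^2$ set $E$ by arclength, with $E$ on the left. Then $a\times\gamma'=a\cdot\nu$ for every vector $a$. The Cahn–Hoffman vector $z=\nabla\phi(\nu)\in\partial W$ satisfies
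$$z\cdot\nu=\phi(\nu),\qquad z'=\kappa\gamma'.$$

**Proposition 3.1.** *Let $\phi$ be smooth and elliptic, and let $\chi$ be the Euler characteristic of $E$. For $\lambda\in\mathbb R$ put $\delta=\int_{\partial E}|\kappa-\lambda|\,d\mathcal H^1$. Then*
$$\big|P_\phi(E)^2-4\chi|W||E|\big|\le\tfrac12P(E)^2\delta^2,\qquad \big|P_\phi(E)-2\lambda|E|\big|\le\tfrac12P(E)\delta.$$

*Proof.* For maps $a,b:\partial E\to\mathbb R^2$, let $A(a,b)=\frac12\int_{\partial E}a\times b'$. This bilinear form is symmetric. Subtracting a constant from $a$ on each curve shows that $|A(a,b)|\le\frac14\int|a'|\int|b'|$. Moreover,
$$A(\gamma,\gamma)=|E|,\qquad A(z,\gamma)=\tfrac12P_\phi(E),\qquad A(z,z)=\chi|W|.$$
The last identity holds because $z$ winds around $\partial W$ once along each outer curve and $-1$ times along each inner curve.

Put $w=\lambda\gamma-z$, so that $\int|w'|=\delta$. The second inequality is the bound on $A(w,\gamma)$. The first follows from the identity
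$$A(z,\gamma)^2-A(\gamma,\gamma)A(z,z)=A(w,\gamma)^2-A(\gamma,\gamma)A(w,w),$$
since each term on the right has modulus at most $P(E)^2\delta^2/16$. ∎

For integers $\chi\ge1$, define $r_\chi$ by $\chi r_\chi^2|W|=m$, and put $\Pi_\chi=2\sqrt{\chi m|W|}=2m/r_\chi$.

**Lemma 3.2.** *For $k\ge2$ we have $|\lambda_k|\le C(1+\sqrt{D_k})$. If $D_k\le c$, then $|E_k|=m$ and $E_k$ is a union of $\chi$ disjoint Jordan domains. In that case there are points $y_j$ such that*
$$|\mathcal E_k-\Pi_\chi|\le CD_k,\qquad|\lambda_k-1/r_\chi|\le C\sqrt{D_k},\qquad|\gamma-y_j-r_\chi z|\le C\sqrt{D_k},$$
*where the last bound holds on the $j$-th boundary curve.*

*Proof.* Apply Proposition 3.1 with $\lambda=\lambda_k$. By (2.3) and (2.4), $\delta\le C\sqrt{D_k}$, which gives the bound on $\lambda_k$. If $D_k\le c$, then $|\lambda_k|<\tau^{-1/2}$, so $|E_k|=m$. Proposition 3.1 now gives $\chi\ge1$ and the first two estimates. The third holds because $w$ oscillates by at most $\delta$ on each curve.

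Consequently $(\gamma-q)\cdot\nu>0$ for every $q\in y_j+(r_\chi-C\sqrt{D_k})W$. Each curve is therefore a positively oriented radial graph about every such $q$. In particular, there are no inner curves. ∎

**Lemma 3.3.** *If $1\le k<l$ and $s=(l-k)\tau\le1$, then $E_k\Delta E_l$ and $\partial E_l$ lie within distance $C\sqrt s$ of $\partial E_k$.*

*Proof.* Lemma 3.2 and Cauchy–Schwarz give $\sum_{k<i\le l}\tau|\lambda_i|\le C\sqrt s$. Apply Lemma 2.2 repeatedly to an interior or exterior Wulff shape of initial radius $A\sqrt s$. While its radius exceeds half the initial value, the total loss is at most $C(\sqrt s/A+\sqrt s)$. For large $A$, the shape survives until step $l$. ∎

This lemma and (2.4) also provide the compactness needed for flat flows to exist for all $\phi,\psi$.

## 4. Proof of Theorem A

By Helly's theorem, we may assume that $\mathcal E_{\lfloor t/\tau\rfloor}$ converges pointwise to a nonincreasing function $\mathcal E(t)$. Lemma 3.2 gives
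$$\min_\chi|\mathcal E_k-\Pi_\chi|\le C_0D_k$$
at every step $k\ge2$, since the inequality is trivial when $D_k\ge c$.

Averaging over $[t,t+1]$ shows that $\mathcal E(t)\to\Pi_N$ for some $N$. For large $t<t'$, the function $e=\mathcal E-\Pi_N\ge0$ then satisfies
$$\int_t^{t'}e\le C_0\big(e(t)-e(t')\big).$$
Hence $e(t+C_0)\le e(t)/2$, and so $e(t)\le C\exp(-7c_0t)$ for some $c_0>0$.

The scheme (1.1) is invariant under parabolic scaling, so we may assume $r_N=1$.

**Convention.** From now on, $t$ is large, $\varepsilon=\exp(-c_0t)$, and $\tau$ is small depending on $t$. Then
$$\sum_{k\tau\in[t-1,t+5]}\tau D_k\le\varepsilon^6.\tag{4.1}$$
A step in this range is *good* if $D_k\le\varepsilon^2$. It is *late* if $k\tau\in[t,t+4]$. By (4.1), every subinterval of length $\varepsilon^2$ contains a good step.

By (2.4) and (4.1), $E(t)$ converges in $L^1$ to a set $E_\infty$, and $|E_k\Delta E_\infty|\le C\varepsilon^3$ throughout this range. At a good step, Lemma 3.2 applies with $\chi=N$, so
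$$\Big\|\mathbf 1_{E_\infty}-\sum_j\mathbf 1_{y_j+W}\Big\|_{L^1}\le C\varepsilon.\tag{4.2}$$
The $y_j$ stay bounded because $|E_\infty|<\infty$. Letting $t\to\infty$ shows that $E_\infty=\bigcup_j(x_j+W)$, with disjoint interiors.

Identify the plane with $\mathbb C$ and test (4.2) against $\zeta,\zeta^2,\dots,\zeta^N$. The first $N$ power sums of the $y_j$ and of the $x_j$ differ by $O(\varepsilon)$. Hence so do the coefficients of $\prod(\zeta-y_j)$ and $\prod(\zeta-x_j)$. The latter polynomial has simple roots, so $|y_j-x_j|\le C\varepsilon$ after relabelling. Thus, at good steps,
$$|\gamma-x_j-z|\le C\varepsilon\quad\text{on the $j$-th curve}.\tag{4.3}$$

Every late step has a good step at most time $\varepsilon^2$ before it and another at most time $\varepsilon^2$ after it. Apply Lemma 3.3 to both pairs. For **all** late steps we obtain
$$\sup_{E_k\Delta E_\infty}\operatorname{dist}(\cdot,\Sigma)\le C\varepsilon,\qquad d_H(\partial E_k,\Sigma)\le C\varepsilon.\tag{4.4}$$
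Letting $\tau\to0$ proves Theorem A for large $t$. Bounded times are covered by Lemma 3.3. ∎

We also record that Lemma 3.2 gives $|\lambda_k-1|\le C\sqrt{D_k}$ at every late step. Hence
$$\sum_{k\text{ late}}\tau|\lambda_k-1|\le C\varepsilon^3.\tag{4.5}$$

## 5. A curvature estimate while the components do not interact

Choose $k_0$ so that $k_0-1$ maximizes the partial sums of $D_i-\varepsilon^2$ over the late steps, the empty sum included. By (4.1), $k_0\tau\le t+\varepsilon^2$. By maximality,
$$\sum_{i=k_0}^lD_i\le\varepsilon^2(l-k_0+1)\qquad\text{for all late }l\ge k_0.\tag{5.1}$$
In particular $k_0$ is good, and (2.4) gives $\|g_{k_0+1}\|\le C\tau^{-1/3}$.

Let $E^j_{k_0}$ be the component containing $x_j$, and call $k_0$ *clean*. Recursively, a late step $k>k_0$ is *clean* if $k-1$ is clean and $E_k$ is a disjoint union of open sets $E_k^1,\dots,E_k^N$ such that
$$x_j+\tfrac12W\subset E_k^j,\qquad d_{E_{k-1}}=d_{E^j_{k-1}}\quad\text{on }\partial E_k^j.$$
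When working with a single index $j$, we put $x_j=0$.

A domain $G$ is *$\eta$-round relative to a convex body $V$* if
$$\bar G\subset(1+\eta)V,\qquad(1-b)\bar G+b(1-\eta)V\subset\bar G\quad\text{for }0\le b\le1.$$
The default is $V=W$. By (4.3), each $E^j_{k_0}$ is $C\varepsilon$-round.

**Lemma 5.1 (contact).** *Let $E,E'$ be $C^2$ sets, $0<b<1$ and $R>0$. Suppose $(1-b)\bar E+bRW+y\subset\bar E'$, and that*
$$x'=(1-b)x+bRp+y\in\partial E'$$
*for some $x\in\bar E$, $p\in W$. Then $x\in\partial E$. The $\phi$-curvatures $\kappa$ at $x$ and $\kappa'$ at $x'$ satisfy*
$$\kappa'(1+b\xi)^2\le(1-b)\kappa+b(1+\xi)^2/R\qquad\text{for all }\xi\in\mathbb R.\tag{5.2}$$

*Proof.* The points $x,p,x'$ are boundary points with a common normal. Move $x$ along $\partial E$ with speed $1$, and move $p$ along $\partial W$ with speed $(1+\xi)/R$. The resulting curve stays in $\bar E'$ and has tangential speed $1+b\xi$. Compare second-order terms and divide by the Euclidean curvature of $\partial W$ at $p$. ∎

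**Lemma 5.2.** *There is $\eta=C\varepsilon$ such that every $E_k^j$ is $\eta$-round at every clean step.*

*Proof.* Suppose $F=E^j_{k-1}$ is $\eta'$-round, where $\eta'\ge\varepsilon$ is small. We show that $E=E_k^j$ is $\eta''$-round for
$$\eta''=\eta'+A\tau(\eta'+|\lambda_k-1|),$$
where $A$ is a large constant. The lemma then follows from (4.5) and Gronwall's inequality.

Put $R=1-\eta''$. Inequality (2.5), applied to $W$, gives $RW\subset E$. Let $\rho$ be minimal with $\bar E\subset\rho W$. If $\rho>1+\eta'$, then (2.3) at a contact point gives
$$c(\rho-1-\eta')/\tau\le\lambda_k-1/\rho+C\tau^3.$$
Hence $\rho\le1+\eta''$.

The set $(1-b)\bar E+bRW$ lies in $E$ when $b=1$. Suppose this fails for some $b>0$, and take the largest such $b$. There is then a contact as in Lemma 5.1, with $E'=E$ and $y=0$. By (2.1) and the roundness of $F$,
$$d_F(x')\le(1-b)d_F(x)-cb(\eta''-\eta').$$
Also $|(1-b)f_k(x)-f_k(x')|\le Cb\tau^3$. Using (2.3), and then (5.2) with $\xi=0$, we get
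$$cb(\eta''-\eta')/\tau\le\kappa'-(1-b)\kappa-b\lambda_k+Cb\tau^3\le b\,(1/R-\lambda_k+C\tau^3).$$
This is false for large $A$. ∎

**Lemma 5.3.** *Let $V$ be a $C^1$ convex body with $B_c\subset V\subset B_C$. Let $E,F$ be $C^1$ domains that are $\eta$-round relative to $V$, with $\eta$ small. Then $H=\max_{\partial E}|d_F|$ is comparable to the uniform distance between the radial functions of $E$ and $F$, and*
$$|P_\psi(E)-P_\psi(V)|\le C\sqrt\eta,\qquad\Big|\int_{\partial E}d_F\,\psi(\nu)-|E|+|F|\Big|\le C\sqrt\eta\,H.$$

*Proof.* For $p\in\partial V$, let $\nu_p$ be the normal, and put
$$I(p)=\{\nu\in S^1:p\cdot\nu\ge h_V(\nu)-C\eta\},\qquad\vartheta(p)=\eta+\operatorname{diam}I(p).$$
We first show that $\int_{\partial V}\vartheta\le C\sqrt\eta$. Parametrize $\partial V$ by arclength, with normal angle $\theta(s)$, and put $\sigma=\sqrt\eta$. If $\nu\in I(p(s))$ has angle $\alpha$, then $|\alpha-\theta(s)|\le\pi-c$ and
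$$\int_s^{s\pm\sigma}\sin(\alpha-\theta)=(p(s\pm\sigma)-p(s))\cdot\nu\le C\eta.$$
This forces $\theta(s-\sigma)-C\sigma\le\alpha\le\theta(s+\sigma)+C\sigma$. The claim follows because $\int(\theta(s+\sigma)-\theta(s-\sigma))\,ds=4\pi\sigma$.

Write $\partial E=\{\rho_E(p)p:p\in\partial V\}$, and similarly for $F$. Roundness gives $\nu_E(\rho_Ep)\in I(p)$.

At almost every point $y=\rho p$ with $|\rho-1|\le\eta$, we have $\psi(\nabla d_F(y))=1$, and the direction of $\nabla d_F(y)$ lies in $I(p)$. To see the latter, differentiate at $b=0$ the inequality
$$d_F((1-b)y+bq)\le(1-b)d_F(y),\qquad q\in(1-\eta)V.$$

Put $J(p)=p\cdot\nu_p/\psi(\nu_p)$ and $d\omega=p\cdot\nu_p\,d\mathcal H^1$ on $\partial V$. For $\nu\in I(p)$, the quantity $p\cdot\nu/\psi(\nu)$ is bounded below and equals $J(1+O(\vartheta))$. Integrating $\nabla d_F$ along rays gives the assertion about $H$, together with
$$d_F(\rho_Ep)=(\rho_E-\rho_F)\,J\,(1+O(\vartheta)).$$
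On $\partial E$ we have $x\cdot\nu\,d\mathcal H^1=\rho_E^2\,d\omega$, so
$$\psi(\nu)\,d\mathcal H^1=(1+O(\vartheta))\,J^{-1}d\omega.$$
Both estimates follow, since $P_\psi(V)=\int J^{-1}d\omega$ and $|E|-|F|=\frac12\int(\rho_E^2-\rho_F^2)\,d\omega$. ∎

**Lemma 5.4.** *At every clean step $k>k_0$, we have $|E_k|=m$ and $|\lambda_k-1|\le C\sqrt\eta\,(1+\|g_k\|)$.*

*Proof.* On each Jordan curve, $\int\kappa\psi(\nu)=\int_0^{2\pi}(\phi+\phi'')\psi\,d\theta=P_\psi(W)$. Thus (2.3) gives
$$\lambda_kP_\psi(E_k)-NP_\psi(W)=\int_{\partial E_k}g_k\psi(\nu)+O(\tau^3).\tag{5.3}$$
By induction $|E_{k-1}|=m$, so Lemma 5.3 yields
$$(\lambda_k-1)P_\psi(E_k)=\frac{|E_k|-m}{\tau}+O\big(\sqrt\eta\,(1+\|g_k\|)\big).$$
If $|E_k|\ne m$, then $\lambda_k=\pm\tau^{-1/2}$ has the opposite sign to $|E_k|-m$. This is impossible, because $\|g_k\|\le C\tau^{-1/2}$ and $\eta$ is small. ∎

**Proposition 5.5.** *At every clean step $k\ge k_0+2$,*
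$$\|g_k\|+\|\kappa_k-1\|\le C\varepsilon^{1/4}+C\min\Big\{\|g_{k_0+1}\|,\ \Big(\frac{\varepsilon}{(k-k_0-1)\tau}\Big)^{1/2}\Big\}.$$

*Proof.* **Step 1: a measure of speed.** Choose $R=1-C\eta$ such that $RW+3\eta K\subset(1-\eta)W$. Every $\eta$-round set $G$ then satisfies
$$(1-b)\bar G+bRW+3b\eta K\subset\bar G,\qquad0\le b\le1.\tag{5.4}$$
For $|\ell|/\eta\le a\le1$, define
$$S(a,\ell)G=(1-a)\bar G+aRW+(a\eta+\ell)K.$$
By (5.4), this set decreases as $a$ increases.

Put $\ell_k=\tau(\lambda_k-1)$. Let $a_k$ be the least $a\ge|\ell_k|/\eta$ such that, for all $j$,
$$S(a,\ell_k)E^j_{k-1}\subset\bar E^j_k,\qquad S(a,-\ell_k)E^j_k\subset\bar E^j_{k-1}.\tag{5.5}$$
Set $u_k=\eta a_k/\tau$. We claim that
$$cu_k\le\|g_k\|+|\lambda_k-1|\le Cu_k.\tag{5.6}$$
By Lemma 5.3, each of the two sets is contained in the other plus $C\tau\|g_k\|K$. So (5.4) implies (5.5) once $a\eta\ge|\ell_k|+C\tau\|g_k\|$. Conversely, $S(a,\ell)G\supset(1-Ca\eta)\bar G$. So (5.5) forces the radial functions to differ by at most $Ca\eta$. This proves (5.6). In particular, $a_k\le C\sqrt\tau/\eta$.

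Let $\bar u=A\eta^{1/4}$, with $A$ large. We prove by induction on $k\ge k_0+2$ that
$$u_k>\bar u\quad\Longrightarrow\quad u_k+c\tau u_k^3/\eta\le u_{k-1}.\tag{5.7}$$
The induction hypothesis gives $u_{k-1}\le\max\{\bar u,u_{k_0+1}\}\le C\tau^{-1/3}$.

**Step 2: a contact point.** Assume $u_k>\bar u$. Put $b=a_k$ and $a=\max\{a_{k-1},b\}$. By Lemma 5.4 and (5.6), $b>|\ell_k|/\eta$. Hence one of the inclusions (5.5) has a contact point. There are two cases:

- Case $+$: $E=E^j_{k-1}$ and $E'=E^j_k$.
- Case $-$: $E=E^j_k$ and $E'=E^j_{k-1}$.

Let $F,F'$ be the predecessors of $E,E'$ in the scheme, and let $\lambda,\lambda'$ be the multipliers of $E,E'$. In both cases,
$$S(b,\pm\ell_k)E\subset\bar E',\qquad S(a,\pm\ell_{k-1})F\subset\bar F',\qquad\pm(\ell_k-\ell_{k-1})=\tau(\lambda'-\lambda).$$
The contact point has the form
$$x'=(1-b)x+bRp+(b\eta\pm\ell_k)v\in\partial E',\qquad x\in\partial E,\quad p\in W,\quad v\in K.$$
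Let $\kappa,\kappa'$ be the curvatures at $x,x'$.

Since $x\in RW+C\eta K$, we can also write
$$x'=(1-a)x+aR\bar p+\big(b\eta\pm\ell_k+C\eta(a-b)\big)\bar v,\qquad\bar p\in W,\quad\bar v\in K.$$
Using (2.1) and $|d_F(x)|\le C\eta$, we obtain
$$d_{F'}(x')\le(1-b)d_F(x)+\tau(\lambda'-\lambda)+C\eta(a-b).$$
When we insert (2.3), the difference of the multipliers cancels:
$$(1-b)\kappa-\kappa'+b\lambda\le C(u_{k-1}-u_k)_++C\tau^3.\tag{5.8}$$

**Step 3: the curvature at the contact point.** We claim that
$$|\kappa'-1/R|\ge u_k,\qquad b\kappa'\ge-1.\tag{5.9}$$
Put $G=E^j_{k-1}$. By (5.4) and (2.1),
$$d_G(x')\le(1-b)d_G(x)-2b\eta\pm\ell_k.$$
In case $+$, we have $d_G(x)=0$. Then (2.3) gives $\kappa'\ge1+2u_k-C\tau^3$, which implies (5.9).

In case $-$, we have $d_G(x')=0$, so $d_G(x)\ge2b\eta+\ell_k$. Thus $\kappa\le1-2u_k+C\tau^3$. By (5.2) with $\xi=0$,
$$\kappa'-1/R\le(1-b)(\kappa-1/R)\le-u_k.$$
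Moreover $|\kappa'|\le C(1+u_{k-1})\le C\tau^{-1/3}$, so $b|\kappa'|\le C\tau^{1/6}/\eta\le1$. This proves (5.9).

**Step 4: conclusion.** Rearranging (5.2) gives
$$(1-b)\kappa-\kappa'+b\lambda\ge b\big[2\xi(\kappa'-1/R)+(b\kappa'-1/R)\xi^2+\lambda-1/R\big].$$
Take $\xi=(\kappa'-1/R)/3$. By (5.8), (5.9) and Lemma 5.4,
$$b\big[u_k^2/3-C\sqrt\eta\,(1+u_k+u_{k-1})\big]\le C(u_{k-1}-u_k)_++C\tau^3.$$
Now use $u_{k-1}\le u_k+(u_{k-1}-u_k)_+$, $u_k>\bar u$, and $b=\tau u_k/\eta\ge\tau$. We get $bu_k^2/4\le C(u_{k-1}-u_k)_+$, which is (5.7).

Thus $u_k\le\max\{\bar u,u_{k-1}\}$. While $u_k>\bar u$, we have $\tau u_k^2/\eta\le1$, so (5.7) gives $u_k^{-2}\ge u_{k-1}^{-2}+c\tau/\eta$. Sum this inequality and apply (5.6), Lemma 5.4 and (2.3). ∎

## 6. The components never interact

**Proposition 6.1.** *Under any of (a)–(d), every step with $k_0\le k\le(t+3)/\tau$ is clean.*

Under (a), this follows directly from (4.4). Assume (b), (c) or (d) for the rest of the section. We will show that a connection between components would dissipate more energy than the flow can lose before they separate again.

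For $q\in\partial W$, let $\mathcal N(q)\subset S^1$ be the normal cone of the original, unsmoothed $W$. It is a closed arc of length less than $\pi$.

Take $s\ge2$ of the $W_j$ through a common point, and list their tangent cones in cyclic order. Let $\alpha_i$ be their openings, and $\beta_i$ the angles of the gaps between them. Any two of these cones contain a pair of opposite vectors $\pm(x_i-x_j)$, so $\beta_i\le\pi$. Call a gap *flat* if the outer normals of the two cones along its sides lie in a single $\mathcal N(q)$. We claim that
$$\text{at least one gap is not flat.}\tag{6.1}$$

The normal cones of the $s$ bodies have lengths $\pi-\alpha_i$. The arcs joining the two normals of each gap have lengths $\pi-\beta_i$. These $2s$ arcs fit end to end and cover the circle $s-1$ times. If all gaps were flat, each arc would lie in a normal cone. Then $W$ would be a polygon with at most $2s/(s-1)\le4$ vertices. Each of (b)–(d) excludes this.

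**Lemma 6.2.** *At a clean step, the sets $E_k^j$ are at mutual distance at least $c\sqrt\tau$.*

*Proof.* Otherwise, along a sequence with $t\to\infty$, there are points $y_1\in\bar E^1_k$ and $y_2\in\bar E^2_k$ with $|y_1-y_2|=o(\sqrt\tau)$. We may assume they converge to a point of $W_1\cap W_2$.

By (6.1), one gap between the two tangent cones there has normals satisfying $\phi(\nu_1+\nu_2)<\phi(\nu_1)+\phi(\nu_2)$. This remains true if we narrow both cones slightly. Let $T_1,T_2$ be the narrowed cones intersected with $B_1$. Let $U$ be their union with the triangle spanned by the two sides of that gap. Then, for some $\theta>0$,
$$P_\phi(U)=P_\phi(T_1)+P_\phi(T_2)-\theta.$$

Put $\sigma=c_1\sqrt\tau$. Roundness gives $A_i:=y_i+\sigma T_i\subset\bar E_k^i$. The closed $|y_1-y_2|$-neighbourhood $A$ of $y_1+\sigma U$ contains both $A_i$, and
$$P_\phi(A)\le P_\phi(A_1)+P_\phi(A_2)-\theta\sigma+o(\sigma).$$
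The $A_i$ are convex and the $E^i_k$ have disjoint closures. Hence $P_\phi(E_k\cap A)\ge P_\phi(A_1)+P_\phi(A_2)$. By submodularity,
$$P_\phi(E_k\cup A)\le P_\phi(E_k)-\theta\sigma/2.$$
The other terms of (2.2) increase by at most $C\tau^{-1/2}\sigma^2=Cc_1\sigma$. For small $c_1$, this contradicts minimality. ∎

Call a step *split* if $x_1,\dots,x_N$ lie in different components of $E_k$. Good steps are split.

**Lemma 6.3.** *Consider a sequence of late steps with $t\to\infty$. Assume one of the following.*

- *(I) $W$ is a polygon and $D_k$ is bounded.*
- *(II) $W$ is not a polygon, and $\partial E_k$ lies within distance $\rho$ of $\bigcup_j\partial G_j$, where each $G_j$ is $C\varepsilon$-round about $x_j$ and $\rho(1+D_k)\to0$.*

*Then a subsequence consists of split steps.*

*Proof.* We pass to subsequences freely. By (2.3), (2.4) and Lemma 3.2, $\int|z'|^2=\int\kappa_k^2\le C(1+D_k)$.

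**Step 1: local graphs in case (II).** Choose $\sigma$ with $\rho\ll\sigma\ll(1+D_k)^{-1}$. Suppose that points $x\in\partial E_k$ converge to $y\in\Sigma$, and that $z(x)\to q$.

On an arc of length $\sigma$ starting at $x$, the oscillation of $z$ tends to zero. After magnification by $1/\sigma$, these arcs converge to a Lipschitz curve satisfying
$$q\times\gamma'=\max_{w\in W}w\times\gamma'\ge c.$$
Its normal therefore lies in $\mathcal N(q)$ almost everywhere.

This curve is contained in the union of the limits of the magnified $\partial G_j$, over those $j$ with $y\in\partial W_j$. By roundness, these limits are Lipschitz graphs with normals in $\mathcal N(y-x_j)$. So $\mathcal N(q)$ meets $\pm\mathcal N(y-x_j)$ for some such $j$.

Let $Y$ be the union of all normal cones with this property. Under (c), $Y$ is finite. Under (d), $Y$ is a finite union of normal cones, so $Y\ne S^1$ because $W$ is not a polygon. In both cases $Y=-Y$. Hence there is a direction $e$ with $e\cdot\nu\ne0$ for all $\nu\in Y$.

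Thus $e$ is eventually transversal to $\partial E_k$ in a fixed neighbourhood of $y$. Each $W_j$ through $y$ is locally a subgraph or supergraph in direction $e$, so there are at most two of them. By (4.4), in a small fixed box about $y$, the boundary $\partial E_k$ consists of disjoint graphs over the entire base.

**Step 2: multiplicity one.** The curves of $\partial E_k$ have lengths bounded below. In case (II) this follows from Step 1. In case (I) it follows because $z$ winds around $\partial W$ and $\int|z'|^2\le C$. Hence the number of curves is bounded, and they converge uniformly to closed Lipschitz curves.

By (4.4), the limit curves lie in $\Sigma$ and cover it. As currents, they sum to $\sum_j\partial W_j$. Almost every point on exactly one $\partial W_j$ is therefore passed at least once in the positive direction. Almost every point on two of the boundaries is passed at least once in each direction.

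On the other hand, the total $\phi$-length of the limit curves is at most $\lim\mathcal E_k=\sum_jP_\phi(W_j)$. So there are no further passages.

**Step 3: no switching.** We show that near each $y\in\Sigma$, every limit curve follows a single $\partial W_j$ in the positive direction.

In case (II), Step 2 shows that the box contains as many graphs as there are bodies through $y$. If there are two, the lower graph converges to the lower boundary and the upper graph to the upper one. This proves the claim.

In case (I), the fields $z$ converge uniformly. Each limit curve has a continuous field $z$, with normal in $\mathcal N(z)$ and $z\times\gamma'\ge c$. In particular, it cannot reverse direction along a side. The approximating normals accumulate only in $\mathcal N(z)$. Their weak limit points along a facet normal, which is an endpoint of that arc. So they converge strongly, and lengths converge.

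Suppose $s$ bodies pass through $y$. By the coarea formula, we can choose a small circle about $y$, with radius bounded below, that meets $\partial E_k$ transversally in exactly $2s$ points. It meets $E_k$ in $s$ arcs, one for each body.

Suppose that a component of $E_k$ inside the disc meets two or more of these arcs. Its boundary then contains cross-cuts joining consecutive ones. In the limit, each cross-cut enters $y$ along one side of a gap between the corresponding bodies and leaves along the other. Continuity of $z$ makes all these gaps flat, contrary to (6.1). Hence each cross-cut joins the two ends of one arc, which proves the claim.

Two different bodies cannot share a boundary arc with the same orientation. So the index $j$ is constant along each limit curve, and that curve is $\partial W_j$ traversed once. The approximating Jordan curve surrounds $x_j$ and no other centre. ∎

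**Lemma 6.4.** *If $W$ is a polygon and $k_0+1$ is clean, then $\|g_{k_0+1}\|\le C$.*

*Proof.* For a vertex $p$ of $W$, let $S_p$ be the union of the two half-sides at $p$. At points of $\partial W$ in a small fixed neighbourhood of $S_p$, all normals lie in $\mathcal N(p)$. By compactness, we may therefore assume that $\tilde\phi$ was chosen so close to $\phi$ that
$$p\cdot\nu\ge(1-\tau)\tilde\phi(\nu)\tag{6.2}$$
for every normal of $\tilde W$ in a smaller fixed neighbourhood of $S_p$.

Let $G=E^j_{k_0}$. Take $x'\in\partial E^j_{k_0+1}$, and let $y\in\partial G$ be a nearest point, at distance $h\le C\sqrt\tau$. By (4.3), there is a vertex $p$ for which (6.2) holds on $\partial G\cap B_c(y)$. Every vector of $Y=(1-2\tau)\tilde W-p$ then points strictly into $G$ along this part of the boundary. So, for $x$ near $y$, we have $x+c'Y\subset G$ if $x\in G$, and $(x-c'Y)\cap G=\emptyset$ if $x\notin\bar G$.

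If $x'\in G$, take $x=x'+c''hp\in G$. The Wulff shape $x+c'Y\subset G$ contains $x'$ at depth at least $ch-C\tau$. Since $|\lambda_{k_0+1}|\le C$, Lemma 2.2 gives $h\le C\tau$.

If $x'\notin\bar G$, use $x=x'-c''hp$ and the exterior barrier. Because the step is clean, the proof of Lemma 2.2 applies to the $j$-th component alone. ∎

*Proof of Proposition 6.1.* If $k-1$ is clean and $D_k\le c\tau^{-1/2}$, then (2.4) makes $H_k$ a small multiple of $\sqrt\tau$. Lemma 6.2 then shows that $k$ is clean.

Suppose that $k_1\le(t+3)/\tau$ is the first step after $k_0$ that is not clean. Then $D_{k_1}\ge c\tau^{-1/2}$, and (5.1) shows that $k_1-k_0\ge4$. Let $k_2\ge k_1$ be the first split step. Put
$$\theta=(k_1-k_0)\tau,\qquad s=(k_2-k_1+1)\tau\le2\varepsilon^2,\qquad\Delta=\sum_{k=k_1}^{k_2}\tau D_k.$$
Let $G_j=E^j_{k_1-1}$ and $Q=1+\|\kappa_{k_1-1}\|$. By Proposition 5.5,
$$Q\le C\tau^{-1/3},\qquad Q^2\le C(1+\varepsilon/\theta).$$

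**An upper bound for $\Delta$.** Let $E_j'$ be the component of $E_{k_2}$ containing $x_j$. Apply Lemma 2.2 repeatedly to homothetic copies of $G_j$. With Lemma 3.2, this gives
$$|G_j\setminus E_j'|\le C\Big(Qs+\sum_{k=k_1}^{k_2}\tau|\lambda_k|\Big)\le C\big(Qs+\sqrt{s\Delta}\big).$$
The $E_j'$ are disjoint and $\sum|G_j|=m$. Hence
$$\sum_j|G_j\Delta E_j'|\le C\big(Qs+\sqrt{s\Delta}\big)+\big||E_{k_2}|-m\big|.$$

Extend the Cahn–Hoffman field of $G_j$ to be constant along rays from $x_j$. The extension takes values in $W$. Its divergence is bounded by $CQ$ outside $x_j+\frac12W\subset G_j\cap E_j'$. The divergence theorem gives
$$P_\phi(E_j')\ge P_\phi(G_j)-CQ\,|G_j\Delta E_j'|.$$
Sum over $j$. Since $CQ\le\tau^{-1/2}$, the penalty in $\mathcal E_{k_2}$ absorbs the volume error. Thus $\Delta\le CQ(Qs+\sqrt{s\Delta})$, and therefore
$$\Delta\le CQ^2s.\tag{6.3}$$

**If $W$ is a polygon,** Lemma 6.4 and Proposition 5.5 give $Q\le C$. The steps $k_1\le k<k_2$ are not split. By Lemma 6.3(I), their $D_k$ tend uniformly to infinity as $t\to\infty$, and so does $D_{k_1}$. Hence $\Delta/s\to\infty$, contrary to (6.3).

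**If $W$ is not a polygon,** Lemma 3.3 places $\partial E_k$ within $C\sqrt s$ of $\bigcup\partial G_j$ for $k_1\le k<k_2$. By Lemma 6.3(II), these steps have $D_k\ge c/\sqrt s$. The same bound holds for $D_{k_1}$. Together with (5.1), this gives
$$c\sqrt s\le\Delta\le\varepsilon^2(\theta+s).$$
Thus $\sqrt s\le C\varepsilon^2\theta$. Now (6.3) yields
$$c\le C(1+\varepsilon/\theta)\sqrt s\le C(\varepsilon+\varepsilon^3),$$
which is false for large $t$. ∎

## 7. Proof of Theorem B

By Propositions 5.5 and 6.1,
$$\|g_k\|+\|\kappa_k-1\|\le C\varepsilon^{1/4}\qquad\text{for }k\tau\in[t+1,t+3].$$
Thus every $E^j_k$ is convex. By Lemma 5.3, its support function $h_k^j$ changes by at most $C\tau$ per step.

Take a diagonal subsequence over large integers $t$. The support functions converge locally uniformly to functions $h_j$ that are Lipschitz in time. These define convex bodies $E^j(t)$ with disjoint interiors, whose union is $E(t)$.

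We have $\mu_{\tilde W}=\kappa_k\mu_{E_k^j}$, and length measures converge weakly. Hence $\mu_W=\kappa_j\mu_{E^j(t)}$ with $|\kappa_j-1|\le C\varepsilon^{1/4}$. The bound on $h_j-h_{W_j}$ follows from roundness. It remains to prove (1.2).

By convexity, $E_k^j$ is $C\tau$-round relative to $V=\bar E^j_{k-1}$. Lemma 5.3, identity (5.3) and $|E_k|=|E_{k-1}|$ give
$$\lambda_kP_\psi(E_k)=NP_\psi(W)+O(\sqrt\tau).$$
So the multipliers converge locally uniformly to the function $\lambda$ in (1.2).

Let $x\in\partial E^j_k$ have normal $\nu$. Comparing $E^j_{k-1}$ with its supporting half-plane gives
$$h_k^j(\nu)-h^j_{k-1}(\nu)\le\psi(\nu)\,d_{E^j_{k-1}}(x).$$
For every constant $\zeta$ we have $\kappa_k\ge2\zeta-\zeta^2/\kappa_k$. Hence, as measures on $S^1$,
$$\frac{h_k^j-h_{k-1}^j}{\tau}\,\mu_{\tilde W}\le\psi\,\big[(\lambda_k-2\zeta+C\tau^3)\mu_{\tilde W}+\zeta^2\mu_{E_k^j}\big].$$
Test against a nonnegative smooth function, sum by parts in time, and pass to the limit. This gives $\partial_th_j\le\psi(\lambda-2\zeta+\zeta^2/\kappa_j)$ almost everywhere for $dt\otimes\mu_W$. Taking the infimum over rational $\zeta$, we obtain
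$$\partial_th_j\le\psi(\lambda-\kappa_j).\tag{7.1}$$

For convex bodies, $|V|-|V'|=\frac12\int(h_V-h_{V'})\,d(\mu_V+\mu_{V'})$. Apply this to time differences and integrate in time. Since $\mu_{E^j(t)}\le C\mu_W$, dominated convergence gives $\frac d{dt}|E^j|=\int\partial_th_j\,d\mu_{E^j}$. Therefore
$$0=\sum_j\int\partial_th_j\,d\mu_{E^j}\le\lambda\sum_jP_\psi(E^j)-NP_\psi(W)=0.$$
So equality holds in (7.1). ∎

## 8. Proof of Theorem C

Here $n\ge2$, and $E_k$ is the original discrete flow (1.1). For every $k$ and every $t\in[0,T]$, put
$$b_k(t)=\sup_{E_k}d(t,\cdot),\qquad a_k(t)=\inf_{\mathbb R^n\setminus E_k}d(t,\cdot),\qquad\omega_k=b_k-a_k\ge0.$$
These functions are uniformly Lipschitz in $t$. Since $||E_k|-m|\le C\sqrt\tau$, the Brunn–Minkowski inequality gives $a_k\le C\sqrt\tau$ and $b_k\ge-C\sqrt\tau$. Thus
$$\max\{|a_k|,|b_k|\}\le\omega_k+C\sqrt\tau.\tag{8.1}$$
It suffices to show that $\omega_k(k\tau)\le C\sqrt\tau$.

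**Step 1: a differential inequality.** Suppose that $|a_i|,|b_i|<\rho/2$ for $i=k-1,k$ on an interval of times. We claim that on this interval
$$\omega_k\le\omega_{k-1}+2M\tau,\qquad\dot\omega_k+\frac{\omega_k-\omega_{k-1}}\tau\le2M\omega_k+C\sqrt\tau\quad\text{a.e.}\tag{8.2}$$
Both inequalities are trivial almost everywhere on $\{\omega_k=0\}$. So we work on a compact interval where $\omega_k>0$.

By (R1), $\phi(\nabla d)=1$ almost everywhere in $U(t)$, so level sets there are null. For small $v>0$, we can thus choose $\alpha(t)<\beta(t)$ such that
$$A^-=\{d<\alpha\}\setminus E_k,\qquad A^+=E_k\cap\{d>\beta\}$$
both have volume $v$. Put
$$\omega^v(t)=\frac1v\Big(\int_{A^+}d-\int_{A^-}d\Big).$$
This is the maximum of the same expression over all subsets of volume $v$ of $E_k$ and of its complement. Hence $\omega^v$ is Lipschitz, and for almost every $t$,
$$\dot\omega^v=\frac1v\Big(\int_{A^+}\partial_td-\int_{A^-}\partial_td\Big).$$
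Also $\omega^v\to\omega_k$ uniformly as $v\to0$.

Multiply $Z$ by a cutoff supported in $U(t)$ and equal to one near $\{|d|\le\rho/2\}$. The resulting field still takes values in $W$. So $P_\phi(A)\ge\int_A\operatorname{div}Z$ for every set $A$. Equality holds for $A=\{d<s\}$ with $|s|<\rho/2$: for almost every $s$ by (R2) and the coarea formula, and then for every $s$ by lower semicontinuity.

Apply submodularity of $P_\phi$, first with $\{d<\alpha\}$ and then with $\{d<\beta\}$. This gives
$$P_\phi\big((E_k\cup A^-)\setminus A^+\big)\le P_\phi(E_k)+\int_{A^-}\operatorname{div}Z-\int_{A^+}\operatorname{div}Z.$$
The competitor has the same volume as $E_k$. Minimality therefore gives
$$\int_{A^+}\Big(\operatorname{div}Z+\frac{d_{E_{k-1}}}\tau\Big)\le\int_{A^-}\Big(\operatorname{div}Z+\frac{d_{E_{k-1}}}\tau\Big).$$
By (R1), $d-b_{k-1}\le d_{E_{k-1}}\le d-a_{k-1}$ in $U(t)$. Hence
$$\frac{\omega^v-\omega_{k-1}}\tau+\frac1v\Big(\int_{A^+}\operatorname{div}Z-\int_{A^-}\operatorname{div}Z\Big)\le0.$$
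Using $|\operatorname{div}Z|\le M$ and letting $v\to0$ gives the first inequality in (8.2).

For the second, substitute the equation in (R2). The multiplier cancels because $|A^+|=|A^-|$, and we get
$$\dot\omega^v+\frac{\omega^v-\omega_{k-1}}\tau\le2M\max\{|a_k|,|b_k|\}.$$
Let $v\to0$ in the sense of distributions and use (8.1).

**Step 2: comparison.** Define
$$\Phi_k(t)=Be^{(2M+2)t}\Big(\sqrt\tau+\frac{(t-k\tau)^2}{\sqrt\tau}\Big).$$
Then $\Phi_k(t)\ge2B|t-k\tau|$, and direct computation gives
$$\dot\Phi_k+\frac{\Phi_k-\Phi_{k-1}}\tau\ge2M\Phi_k+B\sqrt\tau.$$
Fix $B$ large and then take $\tau$ small. We show by induction that $\omega_k\le\Phi_k$ on $[0,T]$ whenever $k\tau\le T$. For $k=0$, this follows from $\omega_0(t)\le Ct$.

Assume the claim up to $k-1$. Its value at time $(k-1)\tau$, together with (8.1), Lemma 2.1(1) and Lipschitz continuity, gives
$$|a_i(t)|+|b_i(t)|\le C|t-k\tau|+C_B\sqrt\tau,\qquad i=k-1,k.$$
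So (8.2) holds on $I_k=\{t\in[0,T]:|t-k\tau|\le\delta\}$, for a fixed small $\delta>0$.

Where $|t-k\tau|\ge\delta$, we have $\omega_k\le C\le\Phi_k$. If $0\in I_k$, iterating the first inequality in (8.2) gives $\omega_k(0)\le2Mk\tau\le\Phi_k(0)$. In either case, $y=\omega_k-\Phi_k$ is nonpositive at the left endpoint of $I_k$. On $I_k$ it satisfies $\dot y+(1/\tau-2M)y\le0$, so $y\le0$. This completes the induction, and $\omega_k(k\tau)\le C\sqrt\tau$ follows. ∎

### Examples of regular solutions

Smooth solutions for smooth elliptic $\phi$ are regular in every dimension, with $Z=\nabla\phi(\nabla d)$.

Now consider the ODE flow of [K, §4.1] on a compact time interval where its tubular radius is bounded below by $2\rho$. Allow any number of inflection-type edges to vanish simultaneously, and restart the flow from the Hausdorff limit when they do.

Let $X$ be the Cahn–Hoffman field of [K], which is constant on fuzzy edges and affine on regular edges. The tubular coordinates $(y,s)\mapsto y+sX(y)$ give (R1). Put $Z(y+sX(y))=X(y)$, and let $\bar\kappa$ be the average curvature. Over an edge of curvature $\kappa$, with $\kappa=0$ on fuzzy edges, we have almost everywhere
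$$\operatorname{div}Z=\frac{\kappa}{1+\kappa d},\qquad\partial_td=\kappa-\bar\kappa.$$
The second identity holds because each edge moves by translation. Since $|\kappa|\le1/(2\rho)$, the function $d$ is Lipschitz and (R2) holds with $\lambda=\bar\kappa$. The finitely many restart times play no role, so Theorem C applies.
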